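\documentclass[12pt,leqno,a4paper]{amsart}
\usepackage{amssymb,enumerate}

\newcommand{\F}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\ff}{\mathsf{f}}
\newcommand{\ii}{\mathsf{i}}
\newcommand{\rr}{\mathsf{r}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\tC}{\widetilde{C}}
\newcommand{\tN}{\widetilde{N}}
\newcommand{\tbG}{\widetilde{\mathbf{G}}}
\newcommand{\tx}{\tilde{x}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ga}{\Gamma}
\DeclareMathOperator{\Alp}{Alp}
\DeclareMathOperator{\IBr}{IBr}
\DeclareMathOperator{\Irr}{Irr}
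\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Lin}{Lin}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\bl}{bl}
\DeclareMathOperator{\dz}{dz}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GU}{GU}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\CSp}{CSp}
\DeclareMathOperator{\GO}{GO}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\C}{C}
\DeclareMathOperator{\N}{N}
\DeclareMathOperator{\Z}{Z}

\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[The inductive weight condition for type $\mathsf B$]{A short proof of the inductive blockwise Alperin weight condition for type $\mathsf B$ and odd primes}
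\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feng, Li and Zhang verified the inductive blockwise Alperin weight condition for $\Omega_{2n+1}(q)$, $q$ odd, at odd non-defining primes, assuming unitriangularity of decomposition matrices. B.~Zhang later removed this assumption for $n\ge3$. We give a shorter, unconditional proof. It needs no classification of blocks and no earlier verification of the condition for other Lie types.
\end{abstract}

\maketitle

\section{Introduction}

Let $\ell$ be a prime. A \emph{weight} of a finite group $X$ is a pair $(R,\varphi)$, where $R$ is an $\ell$-subgroup and $\varphi$ is an irreducible character of $\N_X(R)/R$ of defect zero. It belongs to the block of $X$ induced from the block of $\N_X(R)$ containing $\varphi$. Alperin \cite{Al87} conjectured that each block has as many conjugacy classes of weights as irreducible Brauer characters.

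Building on work of Navarro and Tiep \cite{NT11}, Sp\"ath \cite{Sp13} reduced this conjecture to the \emph{inductive blockwise Alperin weight (BAW) condition} for simple groups. The numerical conjecture has recently been announced for all finite groups \cite{OAI26}. The inductive condition also demands compatibility with automorphisms and with extensions of characters, and we make no use of that preprint. Our subject is the following result.

\begin{mainthm}\label{main}
Let $q$ be a power of an odd prime $p$, let $n\ge2$, and let $\ell\ne p$ be an odd prime. Then $\Omega_{2n+1}(q)$ satisfies the inductive BAW condition for $\ell$.
\end{mainthm}

Unipotent blocks were treated in \cite{FLZ19}. Feng, Li and Zhang \cite{FLZ22} proved Theorem~\ref{main} under a unitriangularity assumption. They construct the weights of the special Clifford group in three separate cases, using calculations in the Clifford algebra, and they determine its blocks, defect groups and Brauer pairs. For the action of field automorphisms and for the local stabilizer property they adapt the arguments of \cite{Li19} and \cite{FLZ21}. B.~Zhang \cite{Zh26} removed the assumption for $n\ge3$ by adding an application of Conlon's induction theorem to that proof.

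We keep the framework of \cite{FLZ22}: the criterion of Brough and Sp\"ath, labels in the style of \cite{AF90,An94}, and twisted groups as in \cite{CS17,Li19}. We also use Zhang's observation (Proposition~\ref{global}). No statement of \cite{FLZ22} or \cite{Zh26} is quoted. The proof becomes shorter for three reasons.
\begin{enumerate}[(1)]
\item For weights that are faithful on the centre of the spin group, the local stabilizer property follows from Schur's lemma, with no knowledge of the weights (Lemma~\ref{faithful}). The other weights come from the orthogonal group, where one tensor power construction suffices.
\item The weights of the special Clifford group and the action of automorphisms on them are found for all central characters together. We lift the symmetric groups through special linear groups, and we use multiplicity one for Gelfand--Graev characters, a device familiar from \cite{CS17}.
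\item Blocks need not be classified. It is enough to see that each weight lies in the same block as its partner, and this takes one evaluation of the Brauer homomorphism.
\end{enumerate}

Section~\ref{sec:pre} states the criterion and the background results. Section~\ref{sec:char} deals with characters, Sections~\ref{sec:rad} and~\ref{sec:wt} with radical subgroups and weights, and Section~\ref{sec:bl} with blocks. The local property and Theorem~\ref{main} are proved in Section~\ref{sec:ind}.

\section{Preliminaries}\label{sec:pre}

\subsection{General notation}
Let $X$ be a finite group. We write $\Alp(X)$ for the set of classes of weights, $\dz(X)$ for the set of irreducible characters of defect zero, and $\bl(\chi)$ for the block of $\chi$. We put $\dz^\circ(X)=\dz(X/\Z(X)_\ell)$. Characters of a quotient are identified with their inflations. Throughout, $q=p^f$ and $\ell$ are as in Theorem~\ref{main}, $\F=\overline{\F}_p$, and $\GL_m(-q)$ means $\GU_m(q)$.

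\subsection{Clifford groups}\label{clifford}
Let $\bV=\F^{2n+1}$ carry the form $x_0^2+\sum x_iy_i$, with standard Frobenius maps $F_p$ and $F=F_p^f$. Let $\tbG$ be its special Clifford group, with projection $\pi\colon\tbG\to\bH=\SO(\bV)$ and spinor norm $\sn\colon\tbG\to\F^\times$. Then $\bG=\Ker(\sn)$ is the spin group, $\Ker\pi=\F^\times$, and $\sn(\lambda)=\lambda^2$ for scalars $\lambda$.

The groups of $F$-fixed points are $\tG$, $G$ and $H$. Put $Z=\Z(\tG)=\F_q^\times$, and let $\eta$ be the character of order two of $\tG$ (or of $H=\tG/Z$) with kernel $GZ$. For $n\ge2$ we have $\Out(G)=\langle\delta\rangle\times D$, where $\delta$ is induced by any element of $\tG\setminus GZ$ and $D=\langle F_p\rangle$. Put
\[ \cA=\Lin_{\ell'}(\tG/G)\rtimes D, \]
where $\Lin_{\ell'}$ denotes the group of linear characters of $\ell'$-order.

Let $\bU\subset\bV$ be non-degenerate of even dimension. We embed $\GO(\bU)$ in $\bH$ by $g\mapsto g^+=\det(g)\,(g\perp1)$. A lift of $g^+$ to $\tbG$ is called \emph{even} if $\det g=1$ and \emph{odd} otherwise. An even lift lies in the even Clifford algebra of $\bU$. An odd lift is an odd element of the Clifford algebra of $\bU$ times a central element of that of $\bV$. This gives the following rules.
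\begin{enumerate}[(S1)]
\item Lifts coming from two orthogonal subspaces commute, unless both are odd, in which case they anticommute. All lifts from $\bU$ commute with the preimage of $\SO(\bU^\perp)$.
\item A lift of $-1_\bU$ commutes with the even lifts from $\bU$ and anticommutes with the odd ones.
\end{enumerate}

\subsection{Inductive BAW conditions}
Call a $(\langle\delta\rangle\times D)$-set \emph{split} if every element fixed by some $\delta\sigma$, $\sigma\in D$, is fixed by $\delta$. Equivalently, every stabilizer is the product of its intersections with $\langle\delta\rangle$ and $D$.

\begin{thm}[{\cite[Thm.~4.5]{BS22}}]\label{criterion}
Suppose that $G$ is the universal $\ell'$-covering group of $S=\Omega_{2n+1}(q)$, that $\ell$ divides $|S|$, and that
\begin{enumerate}[\rm(1)]
\item there is an $\cA$-equivariant, block-preserving bijection $\IBr(\tG)\to\Alp(\tG)$;
\item $\IBr(G)$ is split;
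\item $\Alp(G)$ is split.
\end{enumerate}
Then $S$ satisfies the inductive BAW condition for $\ell$.
\end{thm}

The other hypotheses of \cite[Thm.~4.5]{BS22} hold automatically here. The group $\Out(G)$ is abelian. The required extensions exist because $\tG/G$ and $D$ are cyclic. The groups denoted there by $\mathrm J_G$ all equal $\tG$, because $|\tG:GZ|=2$ is prime to $\ell$.

\subsection{Representations of finite reductive groups}
We use the following results. Here $\cE(X,\ell')$ is the union of the Lusztig series labelled by semisimple $\ell'$-elements.
\begin{enumerate}[(R1)]
\item Let $\bX$ be $\bG$ or an $F$-stable Levi subgroup of $\tbG$, and let $X=\bX^F$. Restricted to $\ell$-regular elements, $\cE(X,\ell')$ is a basis of $\ZZ\IBr(X)$ \cite[Thm.~14.4]{CE04}. Its members are trivial on $\Z(X)_\ell$. A block of central defect has only one irreducible character trivial on $\Z(X)_\ell$, so $\dz^\circ(X)\subseteq\cE(X,\ell')$.
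\item For the $F$-stable Levi subgroups of $\tbG$, Jordan decomposition is determined by scalar products with Deligne--Lusztig characters, and it commutes up to sign with Lusztig induction \cite[\S\S4.4, 4.7]{GM20}. It is compatible with central products, linear characters and automorphisms; see also \cite[Thm.~3.1]{CS13}.
\item $\Irr(G)$ is split \cite[Thm.~B]{CS19}. This also holds for $n=1$, where $G=\SL_2(q)$ \cite[Thm.~4.1]{CS17}.
\end{enumerate}

\section{Irreducible characters}\label{sec:char}

\subsection{Labels}\label{labels}
In this subsection any $n\ge0$ is allowed. Let $e$ be the order of $q^2$ modulo $\ell$, and define $\eps=\pm1$ by $q^e\equiv\eps\pmod\ell$. If $\eps=1$, then $e$ is odd.

Let $\cG=\langle\ff\rangle\times\langle\ii\rangle\cong\ZZ\times\ZZ/2$. The homomorphism $\cG\to\F_\ell^\times$ given by $\ff\mapsto q$ and $\ii\mapsto-1$ has kernel generated by
\[ \rr=\ff^{\,e}\,\ii^{(1-\eps)/2}. \]
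For $\alpha\ge0$ the group $\cG/\langle\rr^{\ell^\alpha}\rangle$ is cyclic of order $2e\ell^\alpha$.

Given an $\ell'$-element $\xi\in\F_q^\times$, let $\cG$ act on the $\ell'$-elements of $\F^\times$ by $\ff(a)=a^q$ and $\ii(a)=\xi/a$. Let $\cF_\xi$ be the set of orbits. The points of $\Ga\in\cF_\xi$ have a common stabilizer $\cG_\Ga$, which is $\langle\ff^j\rangle$, $\langle\ff^j\ii\rangle$ or $\langle\ff^j,\ii\rangle$ for some $j\ge1$. In these three cases put
\[ C_\Ga(m)=\GL_m(q^j),\quad \GU_m(q^j),\quad \Sp_m(q^j) \]
respectively. Let $b_\Ga$ be the order of the image of $\cG_\Ga$ in $\F_\ell^\times$. It is the least $m$ for which $\ell$ divides $|C_\Ga(m)|$. Up to conjugacy, $C_\Ga(b_\Ga)$ has a unique maximal torus $T_\Ga$ of order divisible by $\ell$.

The unipotent characters of $C_\Ga(m)$ are labelled by the partitions of $m$ or, in the third case, by the symbols of odd defect and rank $m/2$. For such a label $\mu$ put $|\mu|=m$. Its \emph{core} $\kappa$ is obtained by removing all $b_\Ga$-hooks in the first two cases. In the third case we remove all $(b_\Ga/2)$-hooks if $q^j$ has odd order modulo $\ell$, and all $(b_\Ga/2)$-cohooks otherwise. Then $|\mu|=|\kappa|+b_\Ga w$ for some $w\ge0$. We recall three facts; see \cite{Ol93}, \cite[\S3]{BMM93} and \cite[\S\S4.3--4.6]{GM20}.
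\begin{enumerate}[(U1)]
\item The character $\mu$ has defect zero if and only if $\mu$ is a core.
\item The labels with given $\kappa$ and $w$ are in bijection with the $b_\Ga$-tuples of partitions of total size $w$.
\item They label exactly the constituents of the Lusztig induction of $\kappa$ from $C_\Ga(|\kappa|)\times T_\Ga^w$.
\end{enumerate}

The dual group of $\tG$ is $\CSp_{2n}(q)$. The class of a semisimple $\ell'$-element $s$ is given by its multiplier $\xi$ and the multiplicities $m_\Ga$ of its eigenvalues. Its centralizer is an extension of $\F_q^\times$ by the normal subgroup $\prod_\Ga C_\Ga(m_\Ga)$. So Jordan decomposition gives
\[ \cE(\tG,\ell')=\Bigl\{\chi_{\xi,\mu}\Bigm| \mu=(\mu_\Ga)_{\Ga\in\cF_\xi},\ \sum_\Ga|\Ga|\,|\mu_\Ga|=2n\Bigr\}. \]
The multiplier $\xi$ corresponds to the central character of $\chi_{\xi,\mu}$. By (R1), (U1) and the degree formula, $\dz^\circ(\tG)$ consists of those $\chi_{\xi,\kappa}$ for which every $\kappa_\Ga$ is a core.

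The group $\cA$ acts on the pairs $(\xi,\Ga)$ through the maps
\[ (\xi,a)\mapsto(z^2\xi,za)\quad(z\in\F_q^\times\text{ of $\ell'$-order}),\qquad (\xi,a)\mapsto(\xi^p,a^p). \]
These preserve $\cG_\Ga$. By (R2), $\cA$ acts on the $\chi_{\xi,\mu}$ by moving the indices $(\xi,\Ga)$ and leaving the partitions and symbols unchanged.

\subsection{Brauer characters}
The next lemma is a case of Conlon's theorem \cite{Co68}. Its use in Proposition~\ref{global} is due to B.~Zhang \cite{Zh26}.

\begin{lem}\label{conlon}
Let $A$ be a finite abelian group whose Hall $2'$-subgroup is cyclic. Two finite $A$-sets $X$, $Y$ with $\ZZ X\cong\ZZ Y$ as $\ZZ A$-modules are isomorphic.
\end{lem}

\begin{proof}
Write a subgroup of $A$ as $B=B_2\times\langle a\rangle$, with $B_2$ a $2$-group and $a$ of odd order. The Brauer quotient of $\F_2X$ at $B_2$ is the permutation module on $X^{B_2}$, and its Brauer character takes the value $|X^B|$ at $a$. Hence $|X^B|=|Y^B|$ for all $B\le A$, and these numbers determine an $A$-set.
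\end{proof}

\begin{prop}\label{global}
The set $\IBr(G)$ is split, and there is an $\cA$-equivariant, block-preserving bijection $\IBr(\tG)\to\cE(\tG,\ell')$.
\end{prop}

\begin{proof}
By (R1) and Lemma~\ref{conlon}, $\IBr(G)\cong\cE(G,\ell')$ as $\Out(G)$-sets, and (R3) gives the first claim.

Let $B$ be a block of $\tG$. An element of $\Lin_{\ell'}(\tG/G)$ that fixes $B$ is trivial on $Z$, so it lies in $\langle\eta\rangle$. Thus $\cA_B$ is a central extension of a cyclic group by a group of order at most two, and Lemma~\ref{conlon} applies to it. We get an $\cA_B$-equivariant bijection $\IBr(B)\to\Irr(B)\cap\cE(\tG,\ell')$. Choose one for a block in each $\cA$-orbit and transport it to the other blocks.
\end{proof}

\section{Radical subgroups}\label{sec:rad}

A subgroup of odd order of $H$ lifts uniquely to a subgroup of odd order of $G$, and we identify the two. Since $\ell$ is odd, the radical $\ell$-subgroups $R$ of $H$ are then those of $G$, and the groups $RZ_\ell$ are those of $\tG$. Their normalizers in $\tG$ are the groups $\tN=\pi^{-1}(\N_H(R))$.

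\subsection{Basic subgroups}
A \emph{type} is a tuple $\tau=(m,\alpha,\gamma,\bc)$, where $m\ge1$, $\alpha,\gamma\ge0$, and $\bc=(c_1,\dots,c_r)$ is a possibly empty sequence of positive integers. Put
\[ k=e\ell^\alpha,\qquad h=\gamma+c_1+\dots+c_r. \]
In $\GL_{\ell^\gamma}(\eps q^k)$, let $Z_\alpha$ be the group of scalars of $\ell$-power order. Let $E_\gamma$ be the extraspecial group of order $\ell^{2\gamma+1}$ and exponent $\ell$, generated as usual by diagonal matrices and permutation matrices. Let $A_\bc$ be the iterated wreath product of the regular elementary abelian groups of orders $\ell^{c_i}$.

Then $R_\tau=Z_\alpha E_\gamma\wr A_\bc$ is an absolutely irreducible monomial subgroup of $\GL_{\ell^h}(\eps q^k)$. Embed it by $g\mapsto1_m\otimes g$ in $\GL_{m\ell^h}(\eps q^k)$, and embed this group in the usual way in $\GO(U)$, where $\dim U=2km\ell^h$. The image is the \emph{basic subgroup} of type $\tau$. Let $C_\tau$ and $N_\tau$ be its centralizer and normalizer in $\GO(U)$. From the work of An we need only the following group-theoretic facts.

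\begin{thm}[{\cite[\S\S1--2]{An94}}; see also {\cite[\S4]{AF90}}]\label{an}
Write $H=\SO(V)$.
\begin{enumerate}[\rm(1)]
\item Every radical subgroup of $H$ is a product $R=R_1\times\dots\times R_u$ of basic subgroups for a decomposition $V=V_0\perp U_1\perp\dots\perp U_u$, with $R$ trivial on $V_0$. Two such products are conjugate if and only if each type $\tau$ occurs in both with the same multiplicity $t_\tau$. For any such product,
\[ \N_{\GO(V)}(R)=\GO(V_0)\times\prod_\tau N_\tau\wr\fS_{t_\tau}. \]
\item We have $C_\tau=\GL_m(\eps q^k)\otimes1$. The group $N_\tau^0=N_\tau\cap\GL_{m\ell^h}(\eps q^k)$ is the centralizer of $\Z(R_\tau)$ in $N_\tau$, and $N_\tau/N_\tau^0$ is cyclic of order $2k$. Moreover
\[ N_\tau^0/R_\tau C_\tau\cong\Sp_{2\gamma}(\ell)\times\GL_{c_1}(\ell)\times\dots\times\GL_{c_r}(\ell). \]
The first factor acts naturally on $E_\gamma/\Z(E_\gamma)$, and the others are represented by permutation matrices.
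\end{enumerate}
\end{thm}

Let $M_\tau$ consist of the elements of $\GL_{\ell^h}(\eps q^k)$ that normalize $R_\tau$ and whose determinant is an $\ell$-element. Since $R_\tau$ is absolutely irreducible, the elements of $N_\tau^0$ are Kronecker products. Since the $\ell^h$-th power map is bijective on scalars of $\ell'$-order, it follows that
\begin{equation}\label{N0}
N_\tau^0/R_\tau=C_\tau/\Z(R_\tau)\times M_\tau/R_\tau.
\end{equation}
So $M_\tau/R_\tau$ is the product of classical groups displayed in (2).

\subsection{Twisted groups}\label{twist}
Fix types $\tau_1,\dots,\tau_u$ of total dimension at most $2n$. We realize $R$ so that $F_p$ normalizes it.

For a type $\tau$, let $X_0,\dots,X_{k-1}$ be copies of $\F^m\otimes\F^{\ell^h}$, put $X_{j+k}=X_j^*$, and let $\bU=\bigoplus_{j\in\ZZ/2k}X_j$ with its hyperbolic form. Let $\beta_0$ be the antidiagonal $m\times m$ matrix with alternating entries $\pm1$, and let $\beta=a\beta_0\otimes1$ with $a\in\F_p^\times$. Let $x$ be the isometry of $\bU$ that maps $X_j$ to $X_{j+1}$ identically for $0\le j<k-1$, and maps $X_{k-1}$ to $X_0^*$ by $\beta$. Then
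\[ \det x=(-1)^m,\qquad x^{2k}=\pm1, \]
and $x^k$ induces the graph automorphism $g\mapsto\beta^{-1}g^{-\mathrm T}\beta$ on $\GL(X_0)$.

Write $\bV=\bV_0\perp\bU_1\perp\dots\perp\bU_u$ over $\F_p$, with $\bV_0$ carrying the standard form. We can choose $a$ so that $x_i^+$ has a lift $\tx_i\in\bG^{F_p}$. Indeed, if $m$ is odd, multiplying $a$ by a non-square changes the spinor norm. If $m$ is even, then $x$ is the product of an element of $\SL(X_0\oplus\dots\oplus X_{k-1})$ and the exchange of one $X_j$ with its dual through the alternating form $\beta$. Both factors are products of unipotent elements over $\F_p$. We use the same $a$ for summands of the same type.

Let $u'$ be the number of odd $\tx_i$, and let $\omega\in\bG$ be a lift of $-1$ on $\bU_1\perp\dots\perp\bU_u$. Put
\[ v=\tx_1^2\cdots\tx_u^2\ \text{ if }\eps=1,\qquad v=\omega^{u'+1}\tx_1\cdots\tx_u\ \text{ if }\eps=-1. \]
If $u'$ is even, then $\sum\dim\bU_i$ is divisible by four, so $F_p$ fixes $\omega$. If $u'$ is odd, then $\omega^{u'+1}=\pm1$. Hence $F_p$ fixes $v$. By (S1) and (S2), $v$ commutes with every $\tx_i$.

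Choose $g\in\bG$ with $g^{-1}F(g)=v$. Conjugation by $g$ identifies $\tbG^{vF}$, $\bG^{vF}$, $\bH^{vF}$ with $\tG$, $G$, $H$. It preserves $\sn$, and it changes $F_p$ only by the inner automorphism defined by $gF_p(g)^{-1}\in G$. \emph{When $R$ is fixed, we use these twisted groups without change of notation.} Thus $\tx_i\in G$.

The element $v$ acts on $\bV_0$ as $\pm1$, and on $\bU_i$ as $x_i^2$ if $\eps=1$ and as $-x_i$ if $\eps=-1$. So the $vF$-fixed isometries of $\bU_i$ that preserve every $X_j$ form the group $\GL_{m\ell^h}(\eps q^k)$, through their action on $X_0$. We take $R_i$ inside this group. Both $x_i$ and $F_p$ act on it by composites of the entrywise $p$-th power map and the graph automorphism. Hence they normalize $R_\tau$, $C_\tau$ and $M_\tau$, and $N_\tau=N_\tau^0\langle x\rangle$.

\subsection{Normalizers in $\tG$}\label{norm}
Let $\tG_0$ be the special Clifford group of $V_0$. For a summand of type $\tau$, let $P$ and $\tC$ be the preimages in $\tG$ of $N_\tau^+$ and $C_\tau$. We write $P_i$ for the group $P$ of the $i$-th summand.

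The matrices in $\GL_{\ell^h}(\eps q^k)$ whose determinant is an $\ell$-element form a group that lifts to $G$, because $\SL_{\ell^h}$ is simply connected and $\ell$ is odd. This group is generated by elements of odd order, so its lift is unique and centralizes $\tC$. We may therefore regard $M_\tau$ as a subgroup of $G$. By \eqref{N0},
\begin{equation}\label{P0}
P=\tC M_\tau\langle\tx\rangle,\qquad \tC M_\tau/R_\tau Z_\ell=\tC/\Z(\tC)_\ell\times M_\tau/R_\tau.
\end{equation}

The $t=t_\tau$ summands of type $\tau$ add up to $\bU\otimes\F^t$. The group $\SO_t$ acts on this space inside the special linear group of a maximal isotropic subspace, and that group lifts uniquely to $\bG$. Let $T_\tau$ be the resulting lift of the group of signed permutation matrices of determinant one. It is centralized by $F_p$.

Since $\SO_t$ is connected, an element of $\tbG$ whose image centralizes $\SO_t$ also centralizes its lift. In particular $v$ centralizes $T_\tau$, so $T_\tau\le G$. The group $T_\tau$ maps onto $\fS_t$, and
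\[ \tN=\tG_0\,P_1\cdots P_u\prod_\tau T_\tau. \]

Let $n_{ij}\in T_\tau$ act on $\bU_i\perp\bU_j$ by $(y,y')\mapsto(y',-y)$. The elements $n_{ij}^2$ generate the kernel of $T_\tau\to\fS_t$. A lift $\omega_i\in\tG$ of $-1_{\bU_i}$ inverts $n_{ij}$, by uniqueness of the lift of the special linear group. As $n_{ij}$ has order four,
\begin{equation}\label{square}
n_{ij}^2=\omega_i\omega_j^{-1},\qquad\text{where }\omega_j=n_{ij}\omega_in_{ij}^{-1}.
\end{equation}

\section{Weights of special Clifford groups}\label{sec:wt}

\subsection{Canonical characters}
Fix a summand $\bU$ of type $\tau$. It is the orthogonal sum of $\ell^h$ copies of a space of dimension $2km$, and $v$ and $x$ preserve each copy. Let $L$ be the preimage in $\tG$ of the group $\GL_m(\eps q^k)$ acting on one copy. It is isomorphic to a Levi subgroup of a special Clifford group of rank $km$.

The $\ell^h$ copies of $L$ commute. Multiplying the copies of an element therefore gives a homomorphism $\Delta\colon L\to\tC$. It commutes with $x$ and $F_p$, and it raises scalars and spinor norms to the $\ell^h$-th power. In particular it induces an isomorphism $L/Z_\ell\cong\tC/Z_\ell$.

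Let $\mathfrak g$ be the Galois automorphism that raises $\ell'$-roots of unity to the $\ell^h$-th power and fixes roots of unity of $\ell$-power order. Define a bijection
\[ \dz^\circ(L)\to\dz^\circ(\tC),\quad\theta\mapsto\theta^\Delta,\qquad\text{by }\ \theta^\Delta\circ\Delta=\theta^{\mathfrak g}. \]
It preserves restrictions to $Z$ up to multiplicity, and it commutes with $x$, $F_p$ and $\Lin_{\ell'}(\tG/G)$. Modulo a maximal ideal above $\ell$ we have
\begin{equation}\label{cong}
\theta^\Delta(\Delta(g))\equiv\theta(g)^{\ell^h}\qquad\text{for $\ell$-regular }g\in L.
\end{equation}

Say that $\Ga\in\cF_\xi$ \emph{belongs to} $(m,\alpha)$ if $\ell\nmid m$ and the orbits of $\langle\rr\rangle$ on $\Ga$ have length $m\ell^\alpha$. Each $\Ga$ belongs to exactly one pair.

\begin{lem}\label{canonical}
Consider the orbits of $\langle x\rangle/\langle x^{2k}\rangle$ on $\dz^\circ(L)$ whose stabilizers have order prime to $\ell$. They are in $\cA$-equivariant bijection with the pairs $(\xi,\Ga)$ such that $\Ga$ belongs to $(m,\alpha)$.

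If $\theta$ corresponds to $(\xi,\Ga)$, then its stabilizer has order $b_\Ga$, and $2km=b_\Ga|\Ga|$. Moreover $\theta$ is, up to sign, the Deligne--Lusztig character of a regular element $s$ of $L^*$. In $\CSp_{2km}(q)$ this element has multiplier $\xi$ and eigenvalues $\Ga$, each with multiplicity $b_\Ga$, and $\C_{L^*}(s)\cap\Sp_{2km}(q)$ is a torus $T_\Ga$.
\end{lem}

\begin{proof}
The dual of $L$ is the stabilizer in $\CSp_{2km}$ of the $2k$ summands of a decomposition like that of $\bU$. A semisimple $\ell'$-class is given by a multiplier $\xi$ and the multisets $S_j$ of eigenvalues on these summands. They satisfy $S_{j+k}=\ii S_j$. With a suitable numbering, rationality means that $S_{j+2}=\ff S_j$ if $\eps=1$, and $S_{j+1}=\ff S_j$ if $\eps=-1$. So the class is given by $\xi$ and an $\langle\rr^{\ell^\alpha}\rangle$-stable multiset $S_0$ of size $m$. The element $x$ shifts $j$, and so acts on $S_0$ as a generator of $\cG/\langle\rr^{\ell^\alpha}\rangle$.

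Since $\ell$ divides $\eps q^k-1$, the degree formula shows, as in \cite[\S4]{FS82}, that a member of $\cE(L,\ell')$ lies in $\dz^\circ(L)$ exactly when $S_0$ is a single orbit of length $m$ and $\ell\nmid m$. Then $s$ is regular, and the Lusztig series consists of one character.

Let $\Ga$ be the $\cG$-orbit containing $S_0$. The $\langle x\rangle$-conjugates of $S_0$ are the $\langle\rr^{\ell^\alpha}\rangle$-orbits on $\Ga$, and their stabilizer is the image of $\cG_\Ga$ in $\cG/\langle\rr^{\ell^\alpha}\rangle$. The Sylow $\ell$-subgroup of this quotient is generated by $\rr$. So the stabilizer has $\ell'$-order if and only if $\cG_\Ga\cap\langle\rr\rangle\le\langle\rr^{\ell^\alpha}\rangle$, that is, if and only if $\Ga$ belongs to $(m,\alpha)$. Its order is then $|\cG_\Ga:\cG_\Ga\cap\langle\rr\rangle|=b_\Ga$.

The $2k$ sets $S_j$ therefore cover $\Ga$ exactly $b_\Ga$ times. The group $\C_{L^*}(s)\cap\Sp_{2km}(q)$ is a maximal torus of $C_\Ga(b_\Ga)$ of order $|(\eps q^k)^m-1|$, which is divisible by $\ell$. Equivariance follows from (R2).
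\end{proof}

\subsection{Basic subgroups}
Put $\Psi_\tau=\dz(P/R_\tau Z_\ell)$. By \eqref{P0}, each $\psi\in\Psi_\tau$ lies over a character $\theta^\Delta\otimes\lambda$ with $\theta\in\dz^\circ(L)$ and $\lambda\in\dz(M_\tau/R_\tau)$. The next proof shows that $\theta$ corresponds to a pair $(\xi,\Ga)$ under Lemma~\ref{canonical}. We call this pair the \emph{label} of $\psi$.

\begin{lem}\label{basic}
\begin{enumerate}[\rm(1)]
\item If $\Ga$ belongs to $(m,\alpha)$, then exactly $b_\Ga(\ell-1)^r$ members of $\Psi_\tau$ have label $(\xi,\Ga)$.
\item For each $\psi\in\Psi_\tau$ there are an $F_p$-stable subgroup $W\le P\cap G$ and an $F_p$-invariant $\Lambda\in\Irr(W)$ such that $\Ind_W^P\Lambda$ contains $\psi$ once, and contains no other member of $\Psi_\tau$ with the same label.
\item The stabilizer of $\psi$ in $\cA$ is the stabilizer of its label.
\end{enumerate}
\end{lem}

\begin{proof}
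(1) The defect zero characters of $M_\tau/R_\tau$ are the products of its Steinberg character with the $(\ell-1)^r$ linear characters of $\prod\GL_{c_i}(\ell)$. The elements $x$ and $F_p$ centralize permutation matrices and raise all diagonal matrices in $E_\gamma$ to one power. So they act on $M_\tau/R_\tau$ through a cyclic group, which centralizes $\prod\GL_{c_i}(\ell)$ and hence fixes every $\lambda$.

Since $P/\tC M_\tau$ is cyclic, $\theta^\Delta\otimes\lambda$ extends to its stabilizer. The characters above it have defect zero exactly when the index of $\tC M_\tau$ in that stabilizer is prime to $\ell$. Now apply Lemma~\ref{canonical}.

(2) Let $Y$ be the lift to $G$ of the upper unitriangular subgroup of $C_\tau$. The sum of the superdiagonal entries of an element of $Y$ on the first tensor factors of $X_0,\dots,X_{k-1}$ lies in $\F_q$. Composing this sum with the trace to $\F_p$ and a faithful character of $\F_p$ gives a non-degenerate character $\zeta$ of $Y$. It is invariant under $F_p$, and also under $x$ by the choice of $\beta_0$. As $\theta$ is an irreducible Deligne--Lusztig character up to sign, the Gelfand--Graev theory \cite[Ch.~12]{DM20} shows that $\zeta$ occurs exactly once in $\theta^\Delta$ and in each of its $\langle x\rangle$-conjugates.

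Let $W=(Y\times M_\tau)\rtimes\langle\tx\rangle$. The product is semidirect because $\tx^{2k}$ is a central $2$-element of $\tC$. Since $x$ and $F_p$ act on $M_\tau/R_\tau$ through a cyclic group fixing $\lambda$, the character $\zeta\otimes\lambda$ has an $F_p$-invariant extension $\Lambda_0$ to $W$. As $F_p$ fixes $\tx$, all its extensions are $F_p$-invariant.

Put $y=\tx^{2k/b_\Ga}$. The part of $\psi|_W$ lying over $\zeta\otimes\lambda$ is
\[ \Lambda_0\cdot\Ind_{\langle y\rangle}^{\langle\tx\rangle}(\rho) \]
for a linear character $\rho$ of $\langle y\rangle$. The $b_\Ga$ characters over $\theta^\Delta\otimes\lambda$ give distinct $\rho$, and characters with another $\lambda$ do not lie over $\zeta\otimes\lambda$. So we may take $\Lambda=\Lambda_0\hat\rho$, where $\hat\rho$ is any extension of $\rho$ to $\langle\tx\rangle$.

(3) The character $\Ind_W^P\Lambda$ is $\cA$-invariant, because $W\le G$ and $\Lambda$ is $F_p$-invariant. Apply (2).
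\end{proof}

\subsection{Products of basic subgroups}

\begin{prop}\label{wreath}
The set $\dz(\tN/RZ_\ell)$ is in $\cA$-equivariant bijection with the set of pairs $(\chi_0,K)$ of the following kind. The character $\chi_0$ lies in $\dz^\circ(\tG_0)$. The function $K$ assigns an $\ell$-core to each $\psi\in\coprod_\tau\Psi_\tau$, is non-empty only when $\psi$ and $\chi_0$ lie over the same character of $Z$, and satisfies $\sum_{\psi\in\Psi_\tau}|K(\psi)|=t_\tau$ for all $\tau$.
\end{prop}

\begin{proof}
Fix a character $\nu$ of $Z$ and work modulo its kernel. Let $P'=P$ if $\nu(-1)=1$, and let $P'$ be the group of even elements of $P$ if $\nu(-1)=-1$. By (S1) and (S2), the groups $\tG_0,P_1',\dots,P_u'$ commute, and $\omega_i$ is central in $P_i'$. So $N'=\tG_0P_1'\cdots P_u'$ is a central product over $Z$, normal in $\tN$. Conjugation by $T_\tau$ identifies the factors $P_i'$ of type $\tau$ with each other unambiguously.

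If $P'\neq P$, then odd elements change the sign of $\omega_i$, so they move every irreducible character of $P'$ over $\nu$. In both cases, then, the characters $\psi\in\Irr(P\mid\nu)$ correspond by induction to the $P$-orbits of characters $\psi'\in\Irr(P'\mid\nu)$, and $\psi'$ has stabilizer $P'$. Choose one $\psi'$ for each $\psi$.

Every $\tN$-orbit in $\Irr(N'\mid\nu)$ contains a product $\chi=\chi_0\otimes\psi_1'\otimes\dots\otimes\psi_u'$ of chosen characters. Let $t_\psi$ be the number of factors equal to $\psi'$, and let $T_\psi$ be the subgroup of $T_\tau$ supported on the corresponding summands. The stabilizer of $\chi$ is $N'\prod_\psi T_\psi$, and its quotient by $N'$ is $\prod_\psi\fS_{t_\psi}$.

We extend $\chi$ to its stabilizer by the following rule.
\begin{equation}\label{flip}
\text{$T_\psi$ acts by permuting the $t_\psi$ equal tensor factors.}
\end{equation}
This is compatible with conjugation. It also agrees with $\chi$ on $N'\cap T_\psi$, since $\omega_i\omega_j^{-1}$ in \eqref{square} acts trivially on $\psi'\otimes\psi'$. By Clifford theory, the characters of $\tN$ over $\chi$ are now labelled by partitions $K(\psi)$ of $t_\psi$, with one-row partitions corresponding to trivial characters. Such a character lies in $\dz(\tN/RZ_\ell)$ exactly when $\chi_0\in\dz^\circ(\tG_0)$, all $\psi$ that occur lie in the sets $\Psi_\tau$, and all $K(\psi)$ are $\ell$-cores.

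The labelling does not depend on our choices. Reordering the factors is conjugation by $\prod T_\tau$, which preserves \eqref{flip}. Changing $\psi'$ is conjugation by the product of the $\tx_i$ over the summands carrying $\psi$. This product centralizes $T_\psi$ by \S\ref{norm}, and the other such groups by (S1). Finally, $F_p$ centralizes $T_\tau$, and the linear characters of $\tG/G$ are trivial on $T_\tau$. So $\cA$ preserves \eqref{flip}, and the labelling is equivariant.
\end{proof}

\begin{thm}\label{bijection}
There is an $\cA$-equivariant bijection $\Alp(\tG)\to\cE(\tG,\ell')$ that sends the weight labelled by $(\chi_{\xi,\kappa},K)$ to a character $\chi_{\xi,\mu}$ in which each $\mu_\Ga$ has core $\kappa_\Ga$.
\end{thm}

\begin{proof}
For each $R$ and each type occurring in $R$, Lemma~\ref{basic} lets us number the members of $\Psi_\tau$ with a given label by $1,\dots,b_\Ga(\ell-1)^r$ so that $\cA$ preserves the numbers.

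The orbit $\Ga$ determines $(m,\alpha)$. For fixed $h$, summing over $\gamma$ and $\bc$ gives
\[ \sum_{\gamma+c_1+\dots+c_r=h}(\ell-1)^r=1+\sum_{j=1}^h(\ell-1)\ell^{j-1}=\ell^h. \]
So $\Ga$ has $b_\Ga\ell^h$ places at level $h$, and each belongs to a type of dimension $b_\Ga|\Ga|\ell^h$.

Let $R$ vary. By Theorem~\ref{an}(1) and Proposition~\ref{wreath}, a class of weights is the same as a multiplier $\xi$, cores $\kappa_\Ga$, and an $\ell$-core in every place of every $\Ga\in\cF_\xi$, subject to
\[ \sum_\Ga|\Ga|\bigl(|\kappa_\Ga|+b_\Ga w_\Ga\bigr)=2n. \]
Here $w_\Ga$ is the sum of the sizes of the $\ell$-cores in the places of $\Ga$, those at level $h$ being counted $\ell^h$ times.

As in \cite[(1A)]{AF90}, these $\ell$-cores are the $\ell$-core towers of a $b_\Ga$-tuple of partitions of total size $w_\Ga$. By (U2), this tuple and $\kappa_\Ga$ give a label $\mu_\Ga$. We choose these bijections to depend only on $\cG_\Ga$ and $\kappa_\Ga$. Then $\cA$ acts on both sides by moving the indices $(\xi,\Ga)$.
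\end{proof}

\section{Blocks}\label{sec:bl}

The following argument is standard; compare \cite[Thm.~2.5]{CE99}.

\begin{lem}\label{second}
Let $Q\le\tG$ be an abelian $\ell$-group such that the centralizer in $\tbG$ of every subgroup of $Q$ is a Levi subgroup. Put $\bL_Q=\C_{\tbG}(Q)$ and $L_Q=\C_{\tG}(Q)$. If $\vartheta\in\cE(L_Q,\ell')$ and $\chi$ is a constituent of $R_{\bL_Q}^{\tbG}(\vartheta)$, then $\bl(\vartheta)^{\tG}=\bl(\chi)$.
\end{lem}

\begin{proof}
Add generators of $Q$ one at a time. By transitivity of Lusztig induction and of block induction, it suffices to treat Levi subgroups $\bL=\C_\bM(z)\le\bM$, where $z$ is a rational $\ell$-element and $\chi\in\cE(\bM^F,\ell')$.

For $\ell$-regular $g\in\bL^F$, the character formula for Lusztig restriction (see \cite[\S21]{CE04}) gives
\[ \chi(zg)={}^*R_\bL^\bM(\chi)(zg)={}^*R_\bL^\bM(\chi)(g). \]
The second equality holds because all constituents of ${}^*R_\bL^\bM(\chi)$ lie in $\cE(\bL^F,\ell')$. By Brauer's second main theorem, the component of ${}^*R_\bL^\bM(\chi)$ in any block not inducing to $\bl(\chi)$ vanishes on $\ell$-regular elements. By (R1), that component is zero.
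\end{proof}

\begin{prop}\label{blocks}
The bijection of Theorem~\ref{bijection} preserves blocks.
\end{prop}

\begin{proof}
Take a weight labelled by $(\chi_0,K)$, with $\chi_0=\chi_{\xi,\kappa}$. Its character lies over
\[ \Theta=\chi_0\otimes\theta_1^\Delta\otimes\dots\otimes\theta_u^\Delta\in\dz^\circ(\C_{\tG}(R)), \]
so the weight belongs to $\bl(\Theta)^{\tG}$.

In the spirit of \cite[\S8]{FS89}, we pass to the normal subgroup $Q$ of diagonal matrices in $R$. It has odd order and fixes a subspace of odd dimension, so Lemma~\ref{second} applies to it. On $\bU_i$ it has $2k\ell^h$ distinct non-trivial eigencharacters, each of multiplicity $m$. Hence $L_Q$ is the central product of $\tG_0$ and, for each $i$, of $\ell^{h_i}$ copies of the group $L$ of the $i$-th summand. Put
\[ \vartheta=\chi_0\otimes\bigotimes_i\theta_i^{\otimes\ell^{h_i}}\in\dz^\circ(L_Q). \]
This character is $R$-invariant, since $R$ acts on $L_Q$ by permuting the copies.

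For a finite group $X$ and $\chi\in\dz^\circ(X)$, the block idempotent $e_\chi$ is a unit multiple of $\sum\chi(g^{-1})g$, the sum being over the $\ell$-regular $g\in X$. Every $\ell$-regular element of $\C_{\tG}(R)$ has the form $g_0\prod\Delta(g_i)$ with all $g_i$ $\ell$-regular. By \eqref{cong}, $\vartheta$ and $\Theta$ are congruent on these elements. So the idempotent $\Br_R(e_\vartheta)$ is a non-zero multiple of $e_\Theta$, and hence equals it. Thus $(Q,e_\vartheta)\le(R,e_\Theta)$ as Brauer pairs, and $\bl(\Theta)^{\tG}=\bl(\vartheta)^{\tG}$.

Let $s$ label the Lusztig series of $\vartheta$. By Lemma~\ref{canonical}, the $\Ga$-part of $\C_{L_Q^*}(s)$ is $C_\Ga(|\kappa_\Ga|)\times T_\Ga^{w_\Ga}$, and the Jordan correspondent of $\vartheta$ is $\kappa$. By (R2) and (U3), the partner $\chi_{\xi,\mu}$ of our weight is a constituent of $R_{\bL_Q}^{\tbG}(\vartheta)$. By Lemma~\ref{second}, it lies in $\bl(\vartheta)^{\tG}$.
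\end{proof}

\section{The inductive conditions}\label{sec:ind}

\subsection{Weights that are faithful on the centre}
Here we use the untwisted group $\tG\rtimes D$.

\begin{lem}\label{faithful}
If $\sigma\in D$ has even order and $\delta\sigma$ fixes the class of a weight $(R,\varphi)$ of $G$, then $\Z(G)\le\Ker\varphi$.
\end{lem}

\begin{proof}
Let $o$ be the order of $\sigma$ and $\F_{q_0}$ its fixed field. Some $y=g\sigma$, with $g\in\tG$ and $\sn(g)$ a non-square, fixes $(R,\varphi)$. The spinor norm of $y^o\in\tG$ is the norm of $\sn(g)$ to $\F_{q_0}$, which is a non-square in $\F_{q_0}$. Since $o$ is even, it equals $\lambda^2$ for some $\lambda\in\F_q$ with $\sigma(\lambda)=-\lambda$. Then $g_1=\lambda^{-1}y^o$ lies in $\N_G(R)$, and $yg_1y^{-1}=-g_1$.

Let $\rho$ afford $\varphi$, and let $T$ be an operator on the space of $\rho$ that implements conjugation by $y$. By Schur's lemma, $T^o$ is a scalar multiple of $\rho(g_1)$. So $T$ commutes with $\rho(g_1)$, and $\rho(-g_1)=T\rho(g_1)T^{-1}=\rho(g_1)$.
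\end{proof}

\subsection{Local property}

\begin{prop}\label{local}
The set $\Alp(G)$ is split.
\end{prop}

\begin{proof}
Suppose that $\delta\sigma$ fixes the class of $(R,\varphi)$ and $\delta$ does not. Then $\sigma$ has even order, since otherwise $\delta\in\langle\delta\sigma\rangle$. By Lemma~\ref{faithful}, $\varphi$ is a character of $N\cap\Ker\eta$, where $N=\N_H(R)$.

As $\Out(G)$ is abelian, we may conjugate by $\tG$ and work in the twisted group of \S\ref{twist}, with $\sigma$ a power of $F_p$. Then $\sigma$ normalizes $R$, so $\delta$ fixes the class of $R$ and is induced by an element of $N$. Therefore $\tilde\varphi=\Ind^N\varphi$ lies in $\dz(N/R)$, is invariant under $\eta$ and $\sigma$, and $\sigma$ exchanges its two constituents on $N\cap\Ker\eta$. We show that this is impossible.

Call a module for a $\sigma$-stable subgroup of $\tG$ or $H$ \emph{balanced} if it has commuting invertible operators $J$ and $T$ with
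\[ Jg=\eta(g)\,gJ,\qquad Tg=\sigma(g)\,T \]
for all group elements $g$. We use three remarks.
\begin{enumerate}[(a)]
\item Let a simple module be invariant under $\eta\neq1$ and $\sigma$. Its two constituents on $\Ker\eta$ are the eigenspaces of $J$. So it is balanced if and only if $\sigma$ fixes them.
\item In a balanced module, the sum of the isotypic components for an $\langle\eta,\sigma\rangle$-stable set of irreducible characters is balanced.
\item Outer tensor products of balanced modules are balanced.
\end{enumerate}

We have $N=\SO(V_0)\times\prod_\tau N_\tau\wr\fS_{t_\tau}$, where the wreath products are embedded by $g\mapsto g^+$. Write $\tilde\varphi=\chi_0\otimes\bigotimes_\tau\varphi_\tau$. Each factor is invariant under $\eta$ and $\sigma$. By (a) and (c), it suffices to show that each factor is balanced. For $\chi_0$ this follows from (R3) and (a), or is trivial if $\dim V_0=1$.

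Fix $\tau$, put $t=t_\tau$, and let $K$ be the function on $\Psi_\tau$ that labels $\varphi_\tau$. By Proposition~\ref{wreath}, it is constant on $\langle\eta,\sigma\rangle$-orbits. The module $\Ind_W^P\Lambda$ of Lemma~\ref{basic}(2) is balanced: let $J$ act on the summand belonging to $gW$ by $\eta(g)$, and let $T$ be induced by $\sigma$. It contains once each member of the orbit of $\psi$. By (b), the direct sum of the members of an orbit is therefore balanced.

Taking one such sum for each row of the corresponding partition, we obtain a balanced $N_\tau$-module
\[ E=\bigoplus_\psi\bigoplus_iE_{\psi,i}. \]
Here $i$ runs over the rows of $K(\psi)$, the module $E_{\psi,i}$ affords $\psi$, and $J$ and $T$ permute the summands without changing $i$.

Give $E$ the $\ZZ/2$-grading in which the central element $-1_U$ acts by $(-1)^{\deg}$. Then $N_\tau$ and $T$ have degree zero, and $J$ has degree $a$, where $\eta(-1_U)=(-1)^a$. Let $N_\tau\wr\fS_t$ act on $E^{\otimes t}$, with permutations acting by the usual sign rule for graded tensor products.

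The image of $n_{ij}$ is a transposition times $-1_U$ on one summand. This has two consequences. First, $n_{ij}$ permutes two tensor factors of equal degree without a sign, as in \eqref{flip}. Second, $\eta(n_{ij})=1$ shows that $\eta$ restricts to $\sgn^a$ on $\fS_t$. The graded tensor power $J^{\otimes t}$ commutes with permutations up to the same sign $\sgn^a$. The operator $T^{\otimes t}$ commutes with permutations and with $J^{\otimes t}$. Hence these two operators make $E^{\otimes t}$ balanced.

Consider the span of the tensors having exactly $K(\psi)_i$ factors in $E_{\psi,i}$, for all $\psi$ and $i$. It is a submodule, and both operators preserve it. It is the module constructed in Proposition~\ref{wreath}, with each simple $\fS_{t_\psi}$-module replaced by the permutation module on the Young subgroup of shape $K(\psi)$. By Young's rule it contains $\varphi_\tau$ exactly once. By (b), $\varphi_\tau$ is balanced.
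\end{proof}

\subsection{The main theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
We may assume that $\ell$ divides the order of $S=\Omega_{2n+1}(q)$. If $S=\Omega_7(3)$, then $\ell\in\{5,7,13\}$, and the covering groups of $S$ have cyclic Sylow $\ell$-subgroups. The inductive BAW condition holds for blocks with cyclic defect groups at odd primes by \cite{KS16}, which settles this case.

In all other cases $G$ is the universal covering group of $S$, and we apply Theorem~\ref{criterion}. Condition (1) follows from Proposition~\ref{global}, Theorem~\ref{bijection} and Proposition~\ref{blocks}. Condition (2) is part of Proposition~\ref{global}, and condition (3) is Proposition~\ref{local}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Al87} {\sc J. L. Alperin}, Weights for finite groups. In: \emph{The Arcata Conference on Representations of Finite Groups}, Proc. Sympos. Pure Math. {\bf47}, Part 1, Amer. Math. Soc., 1987, 369--379.

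\bibitem{AF90} {\sc J. L. Alperin, P. Fong}, Weights for symmetric and general linear groups. \emph{J. Algebra} {\bf131} (1990), 2--22.

\bibitem{An94} {\sc J. An}, Weights for classical groups. \emph{Trans. Amer. Math. Soc.} {\bf342} (1994), 1--42.

\bibitem{BMM93} {\sc M. Brou\'e, G. Malle, J. Michel}, Generic blocks of finite reductive groups. \emph{Ast\'erisque} {\bf212} (1993), 7--92.

\bibitem{BS22} {\sc J. Brough, B. Sp\"ath}, A criterion for the inductive Alperin weight condition. \emph{Bull. Lond. Math. Soc.} {\bf54} (2022); arXiv:2009.02074.

\bibitem{CE99} {\sc M. Cabanes, M. Enguehard}, On blocks of finite reductive groups and twisted induction. \emph{Adv. Math.} {\bf145} (1999), 189--229.

\bibitem{CE04} {\sc M. Cabanes, M. Enguehard}, \emph{Representation Theory of Finite Reductive Groups}. Cambridge University Press, 2004.

\bibitem{CS13} {\sc M. Cabanes, B. Sp\"ath}, Equivariance and extendibility in finite reductive groups with connected center. \emph{Math. Z.} {\bf275} (2013), 689--713.

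\bibitem{CS17} {\sc M. Cabanes, B. Sp\"ath}, Equivariant character correspondences and inductive McKay condition for type $\mathsf A$. \emph{J. Reine Angew. Math.} {\bf728} (2017), 153--194.

\bibitem{CS19} {\sc M. Cabanes, B. Sp\"ath}, Descent equalities and the inductive McKay condition for types $\mathsf B$ and $\mathsf E$. \emph{Adv. Math.} {\bf356} (2019), 106820.

\bibitem{Co68} {\sc S. B. Conlon}, Decompositions induced from the Burnside algebra. \emph{J. Algebra} {\bf10} (1968), 102--122.

\bibitem{DM20} {\sc F. Digne, J. Michel}, \emph{Representations of Finite Groups of Lie Type}, 2nd ed. Cambridge University Press, 2020.

\bibitem{FLZ21} {\sc Z. Feng, C. Li, J. Zhang}, Equivariant correspondences and the inductive Alperin weight condition for type $\mathsf A$. \emph{Trans. Amer. Math. Soc.} {\bf374} (2021); arXiv:2008.05645.

\bibitem{FLZ22} {\sc Z. Feng, C. Li, J. Zhang}, Inductive blockwise Alperin weight condition for type $\mathsf B$ and odd primes. \emph{J. Algebra} {\bf604} (2022); arXiv:2011.08476.

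\bibitem{FLZ19} {\sc Z. Feng, Z. Li, J. Zhang}, On the inductive blockwise Alperin weight condition for classical groups. \emph{J. Algebra} {\bf537} (2019), 381--434.

\bibitem{FS82} {\sc P. Fong, B. Srinivasan}, The blocks of finite general linear and unitary groups. \emph{Invent. Math.} {\bf69} (1982), 109--153.

\bibitem{FS89} {\sc P. Fong, B. Srinivasan}, The blocks of finite classical groups. \emph{J. Reine Angew. Math.} {\bf396} (1989), 122--191.

\bibitem{GM20} {\sc M. Geck, G. Malle}, \emph{The Character Theory of Finite Groups of Lie Type: A Guided Tour}. Cambridge University Press, 2020.

\bibitem{KS16} {\sc S. Koshitani, B. Sp\"ath}, The inductive Alperin--McKay and blockwise Alperin weight conditions for blocks with cyclic defect groups and odd primes. \emph{J. Group Theory} {\bf19} (2016), 777--813.

\bibitem{Li19} {\sc C. Li}, An equivariant bijection between irreducible Brauer characters and weights for $\Sp(2n,q)$. \emph{J. Algebra} {\bf539} (2019), 84--117.

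\bibitem{NT11} {\sc G. Navarro, P. H. Tiep}, A reduction theorem for the Alperin weight conjecture. \emph{Invent. Math.} {\bf184} (2011), 529--565.

\bibitem{Ol93} {\sc J. B. Olsson}, \emph{Combinatorics and Representations of Finite Groups}. Vorlesungen aus dem Fachbereich Mathematik der Universit\"at Essen {\bf20}, 1993.

\bibitem{OAI26} {\sc OpenAI}, The blockwise Alperin weight conjecture. Preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem{Sp13} {\sc B. Sp\"ath}, A reduction theorem for the blockwise Alperin weight conjecture. \emph{J. Group Theory} {\bf16} (2013), 159--220.

\bibitem{Zh26} {\sc B. Zhang}, On the inductive blockwise Alperin weight condition for type $\mathsf B$ and type $\mathsf C$. arXiv:2609.24774.

\end{thebibliography}
\end{document}
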